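\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\subjclass[2020]{58J50, 35P15, 53C17}
\keywords{sub-Laplacian, Popp measure, large eigenvalues, prescribed spectrum}

\title{Berger's eigenvalue problem on sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Berger's problem on the first eigenvalue for intrinsic sub-Laplacians. We show that every regular bracket-generating distribution on a closed manifold of dimension at least three carries metrics of unit Popp volume whose first eigenvalue is arbitrarily large. More generally, the Popp measure itself and any finite part of the spectrum, including multiplicities, can be prescribed at the same time. This extends the Riemannian theorems of Colbois and Dodziuk, Colin de Verdi\`ere, and Lohkamp to distributions of every rank and step.
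\end{abstract}

\maketitle

\section{Introduction and statements of main results}

\subsection{Motivation}
Let $M$ be a closed connected manifold of dimension $n$, and let $H\subset TM$ be a regular bracket-generating distribution of Hausdorff dimension $Q$. A metric $g$ on $H$ determines the Popp measure $\Pp_g$ and an intrinsic sub-Laplacian, see Sect.~\ref{prelim}. We write
$$
0=\lambda_0(g)<\lambda_1(g)\leqslant\lambda_2(g)\leqslant\ldots
$$
for its eigenvalues. The products $\lambda_k(g)\Pp_g(M)^{2/Q}$ do not change when $g$ is scaled.

In the Riemannian case $H=TM$, Berger~\cite{Be} asked whether the first of these products is bounded by a constant that depends only on $M$. For surfaces the answer is positive~\cite{He,YY}. In dimension $n\geqslant 3$ it is negative, by a theorem of Colbois and Dodziuk~\cite{CD}. In these dimensions Colin de Verdi\`ere~\cite{CdV} prescribed any finite part of the spectrum, and Lohkamp~\cite{Lo} prescribed finitely many simple eigenvalues together with the volume. On the other hand, all normalised eigenvalues are bounded on each conformal class, as was proved by Korevaar~\cite{Kor}. The last result was extended to CR manifolds by Kokarev~\cite{Ko}, and to all regular distributions by Hassannezhad and Kokarev~\cite{HK}: for every metric $g$ conformal to a given metric $g_0$ on $H$ one has
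\begin{equation}
\label{conf}
\lambda_k(g)\Pp_g(M)^{2/Q}\leqslant C(M,H,[g_0])\cdot k^{2/Q},\qquad k=1,2,\ldots
\end{equation}
This leaves open the sub-Riemannian form of Berger's problem: {\em for which distributions is $\lambda_1(g)\Pp_g(M)^{2/Q}$ bounded over all metrics on $H$?}

The Riemannian answer does not transfer. The known constructions implant a model metric into a ball, and the volume form is then adjusted by Moser's theorem. Both steps rely on an abundance of local diffeomorphisms. A distribution may have no local symmetries at all, and a rank two distribution of Cartan type in dimension five has at most a $14$-dimensional algebra of them, see~\cite{Mo}. A similar difficulty arises for metrics compatible with a symplectic form, where the unboundedness of $\lambda_1$ was conjectured by Polterovich~\cite{Po} and proved by Buhovsky~\cite{Bu}. Distributions of rank two are the most delicate case. They contain no smaller bracket-generating distribution along which a metric could be collapsed, and at each point there is exactly as much freedom in the choice of a metric as on a surface.

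\subsection{Main results}
Our main theorem says that in dimension at least three there is no relation at all between the distribution, the Popp measure, and finitely many eigenvalues. By a smooth measure we mean a measure with a smooth positive density.

\begin{theorem}
\label{main}
Let $H$ be a regular bracket-generating distribution on a closed connected manifold $M$ of dimension $n\geqslant 3$. For any smooth measure $\mu$ on $M$ and any real numbers $0<a_1\leqslant a_2\leqslant\ldots\leqslant a_N$ there exists a smooth metric $g$ on $H$ such that
$$
\Pp_g=\mu\qquad\text{and}\qquad\lambda_k(g)=a_k\quad\text{for }k=1,\ldots,N.
$$
\end{theorem}

No assumption is made on the rank or the step of $H$, and the nilpotent approximations may vary from point to point. If $n\leqslant 2$, then $H=TM$, and the normalised eigenvalues are bounded; for all closed surfaces and all $k$ see~\cite{Kor,KNPP}. Thus, Berger's problem has the following complete answer.

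\begin{cor}
\label{berger}
Let $H$ be a regular bracket-generating distribution on a closed connected manifold $M$, and let $k\geqslant 1$. The supremum of $\lambda_k(g)\Pp_g(M)^{2/Q}$ over all metrics on $H$ is finite if and only if $\dim M\leqslant 2$. When $\dim M\geqslant 3$, it is infinite already over the metrics with any given Popp measure.
\end{cor}

In particular, for $n\geqslant 3$ the dependence on the conformal class in~\eqref{conf} can never be removed. For distributions of corank one it is shown in~\cite[Corollary~1.3]{HK} that $\lambda_1(g)\Pp_g(M)^{2/Q}$ is bounded in terms of $n$ and an invariant $\mathit{Min}\Pp[g]$, called there the conformal minimal volume. Combining this bound with Theorem~\ref{main}, we obtain another consequence.

\begin{cor}
For every regular bracket-generating distribution of corank one on a closed connected manifold, the conformal minimal volume is unbounded on the set of conformal classes.
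\end{cor}

It is convenient to describe the proof in electrical terms. Without changing the Popp measure one can make the conductivity along a horizontal line field as large as one wishes, at the price of losing it in the other directions. This gives bundles of perfect wires, insulated from each other. We squeeze a bundle through a narrow waist where the original metric is kept, so that its wires come into contact. On a surface nothing is gained in this way, because the waist adds a resistance along the wires that offsets the contact between them. When $n\geqslant 3$, a third direction is available, either in $H$ or through a Lie bracket. We use it to spread a very small fraction of the wires over the waist, while the other wires pass undisturbed. The operation can then be repeated many times, and in the limit any connected open set becomes a perfect conductor.

Strongly anisotropic metrics with a fixed volume form were used to produce large eigenvalues in~\cite{Po,Bu}. The creation of non-local limit energies by thin conducting fibres is a familiar phenomenon in homogenisation, see~\cite{CS}. The last step of the proof, where we approximate a complete graph and apply a fixed point theorem, follows the scheme of Colin de Verdi\`ere~\cite{CdV}.

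Our argument uses the algebraic formula for the Popp density. It does not cover the other intrinsic measure on a sub-Riemannian manifold.

\begin{quest}
Does Corollary~\ref{berger} hold when the volume and the sub-Laplacian are both defined by the spherical Hausdorff measure?
\end{quest}

\subsection{Organisation of the paper}
In Sect.~\ref{prelim} we fix the notation and associate with every horizontal vector field a metric with a given Popp measure. In Sect.~\ref{short} we state the main technical result, Lemma~\ref{slab}, and use it to turn open sets into perfect conductors. This already proves Corollary~\ref{berger}. Theorem~\ref{main} is deduced in Sect.~\ref{prescribe}, and Lemma~\ref{slab} is proved in Sect.~\ref{technical}. The appendix contains an elementary lemma on weighted complete graphs.

\section{Preliminaries and background material}
\label{prelim}

\subsection{Sub-Riemannian manifolds and the Popp measure}
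We refer to~\cite{Mo,ABGR} for details. Let $H\subset TM$ be a smooth sub-bundle of rank $r$; its sections are called {\em horizontal}. Denote by $H^i$ the span of the Lie brackets of length at most $i$ of horizontal fields. The distribution $H$ is {\em bracket-generating} if $H^i=TM$ for some $i$, and {\em regular} if all $H^i$ have constant rank. Its Hausdorff dimension is $Q=\sum i\cdot\operatorname{rank}(H^i/H^{i-1})$. From now on $H$ has both properties and $n\geqslant 3$. Then $r\geqslant 2$. If $r=2$, regularity implies that the bracket of the two fields of a local frame of $H$ is nowhere horizontal.

Let $g$ be a metric on $H$, and let $\gamma\in\operatorname{Sym}^2H$ be the dual form. Iterated brackets define surjective bundle maps $H^{\otimes i}\to H^i/H^{i-1}$. Let $\gamma_i$ be the push-forward of $\gamma^{\otimes i}$ under this map, so that $\gamma_1=\gamma$. In a local frame adapted to the flag $\{H^i\}$ the {\em Popp measure} $\Pp_g$ has the density
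\begin{equation}
\label{popp}
\prod_i(\det\gamma_i)^{-1/2}.
\end{equation}
Each factor is a smooth non-increasing function of $\gamma$, since $\gamma\leqslant\gamma'$ implies $\gamma_i\leqslant\gamma_i'$. Besides, $\Pp_{\theta g}=\theta^{Q/2}\Pp_g$ for any positive function $\theta$. Hence every conformal class contains a metric whose Popp measure is $\mu$. For the rest of the paper we fix $\mu$ and one such metric $g$. Lengths of horizontal vectors and the horizontal gradient $\nabla$ refer to $g$.

\subsection{The intrinsic sub-Laplacian}
Let $W$ be the space of functions in $L^2=L^2(M,\mu)$ whose distributional derivatives along horizontal fields belong to $L^2$. For a metric $g'$ with $\Pp_{g'}=\mu$, the {\em intrinsic sub-Laplacian} is the non-negative self-adjoint operator $\Delta_{g'}$ associated with the form
$$
E_{g'}(u)=\int_M\abs{du}^2_{g'}d\mu,\qquad u\in W.
$$
We use the following standard facts.
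\begin{itemize}
\item[(W1)] Smooth functions are dense in $W$, see~\cite{FSS}.
\item[(W2)] The embedding $W\subset L^2$ is compact, by the sub-elliptic estimate~\cite{Ho,RS}. Consequently, if $u_j$ and $\nabla u_j$ are bounded in $L^2$ on an open set, then a subsequence of $u_j$ converges in $L^2$ on its compact subsets.
\item[(W3)] A locally integrable function on a connected open set that is annihilated by all horizontal fields is constant. Indeed, it is annihilated by their brackets as well.
\end{itemize}

\subsection{Metrics with the same Popp measure}
All metrics in this paper are produced by the next lemma.

\begin{lemma}
\label{metrics}
There is a smooth function $s:H\to(0,1]$ such that for every horizontal vector field $X$ the metric $g[X]$ defined by
$$
\abs{du}^2_{g[X]}=(Xu)^2+s(X)\abs{\nabla u}^2
$$
has Popp measure $\mu$. It has the following properties:
\begin{itemize}
\item[(i)] $s(0)=1$, and for $X\ne 0$ the function $t\mapsto s(tX)$ has negative derivative on $(0,\infty)$ and tends to zero as $t\to\infty$;
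\item[(ii)] if $\xi\in H_x$ is a unit vector and $X(x)\in\mathbb R\xi$, then $\abs{du}^2_{g[X]}\geqslant(\xi u)^2$ at $x$.
\end{itemize}
\end{lemma}
\begin{proof}
By~\eqref{popp}, the ratio of the Popp densities of $X\otimes X+s\gamma$ and $\gamma$ equals
$$
\vartheta(X,s)=\big(s^{r-1}(s+\abs X^2)\big)^{-1/2}\vartheta_1(X,s).
$$
Here $\vartheta_1$ is smooth and positive, $\vartheta_1(0,1)=1$, and $\vartheta_1(tX,s)$ is non-increasing in both $s>0$ and $t\geqslant0$. Therefore $\partial_s\vartheta<0$ and $\vartheta(X,1)\leqslant 1$. Since $r\geqslant 2$, we also have $\vartheta\to\infty$ as $s\to0$. Thus, the equation $\vartheta(X,s)=1$ has a unique solution $s(X)\in(0,1]$, which is smooth by the implicit function theorem. For $X\ne0$ and fixed $s$ the function $t\mapsto\vartheta(tX,s)$ has negative derivative for $t>0$ and tends to zero. This gives~(i). Finally, $X\otimes X+s\gamma\leqslant(s+\abs X^2)\gamma$, and comparing the Popp densities we get $s(X)+\abs X^2\geqslant 1$. This gives~(ii).
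\end{proof}

\section{Perfect conductors and large eigenvalues}
\label{short}

\subsection{Transversal discs}
Let $\bar U'\subset M$ be a smoothly embedded closed $(n-1)$-dimensional cube that is transversal to a horizontal vector field $Z$. We call a smaller concentric open cube $U\subset U'$ a {\em transversal disc}. After multiplying $Z$ by a small constant, its flow identifies $B=U'\times(-1,1)$ with an open subset of $M$, and this identification extends to the closure. We call $B$ a {\em collar} of $U$. Denoting the last coordinate by $\tau$, we have $Z=\partial_\tau$. We equip $U'$ with the Lebesgue measure $\sigma$ of the cube, so that $d\mu$ is comparable to $d\sigma d\tau$, and write $u^\tau=u(\cdot,\tau)$. For a measurable set $A\subset U'$ and $t<t'$ we have
\begin{equation}
\label{holder}
\lVert u^{t'}-u^{t}\rVert^2_{L^2(A)}\leqslant C(t'-t)\int_{A\times(t,t')}(Zu)^2d\mu .
\end{equation}
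In particular, every $u\in W$ has a trace $u^0\in L^2(U)$, which depends continuously on $u$.

The following lemma says that a transversal disc can be made almost equipotential by changing the metric in a thin slab, and that the slab remains conducting. Its proof occupies Sect.~\ref{technical}.

\begin{lemma}
\label{slab}
Let $U$ be a transversal disc with a collar $B$. There is a constant $C_0$ with the following property. For every $0<w<1/2$ there exists a horizontal field $X$ with compact support in $U\times(0,w)$ such that every $u\in C^\infty(M)$ with
\begin{equation}
\label{unit}
\int_B\big(\abs{du}^2_{g[X]}+u^2\big)d\mu\leqslant 1
\end{equation}
satisfies the inequalities
\begin{itemize}
\item[(i)] $\lVert u^0-c\rVert_{L^2(U)}\leqslant\sqrt w$ for some constant $c$;
\item[(ii)] $\lVert u^w-u^0\rVert_{L^2(U)}\leqslant C_0\sqrt w$;
\item[(iii)] $\int_{U\times(0,w)}u^2d\mu\leqslant C_0w$.
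\end{itemize}
\end{lemma}

For a metric $g'$ with $\Pp_{g'}=\mu$ consider the set
$$
\Bb(g')=\{u\in W: E_{g'}(u)+\norm u^2_{L^2}\leqslant1\}\subset L^2 .
$$

\begin{lemma}
\label{discs}
Let $U_1,\ldots,U_m$ be transversal discs with disjoint collars. For every $\varepsilon>0$ there exists a horizontal field $X$, compactly supported in the union of the collars, such that every function in $\Bb(g[X])$ lies within $L^2$-distance $\varepsilon$ of a function in $\Bb(g)$ whose trace on each $U_i$ is constant.
\end{lemma}
\begin{proof}
Let $X_w$ be the sum of the fields that Lemma~\ref{slab} provides for the discs $U_i$. Take smooth functions $u_w\in\Bb(g[X_w])$, where $w$ runs through a sequence tending to zero. It suffices to find a subsequence that converges in $L^2$ to a function in $\Bb(g)$ with constant traces.

By~(W2), a subsequence converges in $L^2$ on compact subsets of $M'=M\setminus\bigcup\bar U_i$. The limit $u$ satisfies $\int_{M'}(\abs{\nabla u}^2+u^2)d\mu\leqslant1$. Fix one of the discs $U$, and an open cube $U''$ with $U\Subset U''\Subset U'$. Apply~\eqref{holder} outside the slab $\bar U\times[0,w]$, where the metric equals $g$, and Lemma~\ref{slab} inside it. For $w<t<1/2$ we obtain
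\begin{gather*}
\int_{U''\times(-t,t)}u_w^2d\mu\leqslant Ct,\qquad \lVert u_w^t-u_w^{-t}\rVert_{L^2(U'')}\leqslant C\sqrt t,\\
\inf_c\,\lVert u_w^{-t}-c\rVert_{L^2(U)}\leqslant C\sqrt t,
\end{gather*}
where $C$ does not depend on $w$ and $t$. The first inequality shows that $u_w\to u$ in $L^2(M)$. The other two pass to the limit. Hence the one-sided traces of $u$ on $U''$, which exist by~\eqref{holder}, coincide and are constant on $U$.

It remains to see that $u\in W$. Let $V$ be a horizontal field, and $\zeta$ a test function on $U''\times(-1,1)$. Integrate $Vu$ by parts against $\zeta\cdot\chi(\abs\tau/t)$, where the smooth function $\chi$ vanishes near $0$ and equals $1$ on $[1,\infty)$. The term containing $\chi'$ tends to zero as $t\to0$, because the two traces coincide. Thus, the distribution $Vu$ belongs to $L^2$.
\end{proof}

\subsection{Short-circuiting an open set}
For an open set $\Omega\subset M$ we denote by $W_\Omega$ the space of functions in $W$ that are constant on every connected component of $\Omega$.

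\begin{prop}
\label{conductor}
For every open set $\Omega\subset M$ there exist horizontal fields $Y_m$, compactly supported in $\Omega$, such that every sequence $u_m\in\Bb(g[Y_m])$ is precompact in $L^2$, and all its limit points belong to $W_\Omega$.
\end{prop}
\begin{proof}
Since $r\geqslant2$, near every point there are coordinates in which $\partial_1$ is horizontal and some horizontal field $Z$ satisfies $Zx_1=0$ and $Zx_2=1$. Up to a null set, $\Omega$ is a disjoint union of countably many open cubes $\mathcal Q_i\Subset\Omega$, each relatively compact in such a chart. We rescale the coordinates so that $\mathcal Q_i=(-1,1)^n$. For $m\geqslant2$ set $\rho_m=1-1/m$, and consider the graphs
$$
U_{i,m}=\{x\in\mathcal Q_i:\ x_2=\rho_m\sin(mx_1),\ \abs{x_l}<\rho_m\text{ for }l\ne2\},\qquad i\leqslant m.
$$
They are transversal discs with collars in $\mathcal Q_i$. Let $Y_m$ be the field given by Lemma~\ref{discs} for these discs and $\varepsilon=1/m$.

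A function $u_m\in\Bb(g[Y_m])$ is then $(1/m)$-close to a function $\tilde u_m\in\Bb(g)$ whose trace on $U_{i,m}$ is a constant $c_{i,m}$. Hence, by~(W2), the sequence is precompact and every limit point $u$ lies in $W$. Fix $i$ and $\rho<1$. For large $m$, a line parallel to the $x_1$-axis through a point of $(-\rho,\rho)^n$ crosses $U_{i,m}$ transversally, at intervals of length at most $2\pi/m$. Integration along these lines, together with~(W1), gives
$$
\int_{(-\rho,\rho)^n}(\tilde u_m-c_{i,m})^2dx\leqslant\Big(\frac{2\pi}m\Big)^2\int_{\mathcal Q_i}(\partial_1\tilde u_m)^2dx\longrightarrow0 .
$$
Thus, $u$ is constant on each cube. It follows that $\nabla u=0$ almost everywhere on $\Omega$, and $u\in W_\Omega$ by~(W3).
\end{proof}

Taking $\Omega=M$, we see that $\lambda_1(g[Y_m])\to\infty$. Otherwise, a subsequence of first eigenfunctions with unit norm and zero mean would converge in $L^2$ to a constant. This proves Corollary~\ref{berger}.

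\section{Proof of Theorem~\ref{main}}
\label{prescribe}

\subsection{A partition modelled on a complete graph}
Given positive weights $c=(c_{ij})_{0\leqslant i<j\leqslant N}$, we write
$$
q_c(v)=\sum_{i<j}c_{ij}(v_i-v_j)^2,\qquad v\in\mathbb R^{N+1}.
$$
The next lemma is a version with prescribed masses of a result in~\cite{CdV}. It is proved in Appendix~\ref{append}.

\begin{lemma}
\label{graph}
For any positive $m_0,\ldots,m_N$ there exist positive weights $c^*$, depending continuously on the $m_i$, such that the eigenvalues of $q_{c^*}$ relative to the form $\sum m_iv_i^2$ are $0,a_1,\ldots,a_N$.
\end{lemma}

Choose a chart that contains the cube $[-1,2N+3]^n$ and in which the field $\partial_1+\ldots+\partial_n$ is horizontal. In particular, $\nabla x_a\ne0$ for each $a$. Set $I_i=[2i,2i+1]$ and $I=[0,2N+2]$. For $i=1,\ldots,N$ consider the disjoint connected bodies
$$
\Big((I_i\times I\times[0,1])\cup(I_i\times I_i\times[1,2])\cup(I\times I_i\times[2,3])\Big)\times[0,1]^{n-3}.
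$$
Let $0<b\leqslant1/2$ be a parameter. For every $j>i$ add to the $i$th body a pillar $\{1\leqslant x_3\leqslant2\}$ whose cross-section is the cube of side $b$ concentric with $I_i\times I_j\times[0,1]^{n-3}$. Denote the resulting sets by $D_1,\ldots,D_N$, and the closure of their complement in $M$ by $D_0$.

The interiors of $D_0,\ldots,D_N$ are connected and disjoint, and any two of these sets have a common $(n-1)$-dimensional face. For $1\leqslant i<j$ the intersection $D_i\cap D_j$ is a cube of side $b$; we call its boundary a {\em rim}. The rims are the only places where three of the sets meet, and their total $(n-2)$-dimensional measure is a constant times $b^{n-2}$.

For $v\in\mathbb R^{N+1}$ let $\hat v\in L^2$ be the step function equal to $v_i$ on $D_i$, and set
$$
\hat\Bb_c=\{\hat v:\ q_c(v)+\norm{\hat v}^2_{L^2}\leqslant1\}.
$$
Apply Lemma~\ref{graph} with $m_i=\mu(D_i)$. As $b$ varies, these masses and the weights $c^*$ stay bounded and bounded away from zero. Let $\mathcal C$ be a closed ball centred at $c^*$, of a radius independent of $b$, on which all weights are also uniformly bounded away from zero.

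\subsection{Reduction to an approximation statement}

\begin{lemma}
\label{stable}
There is $\varepsilon_0>0$, independent of $b$, with the following property. Let $g_c$, $c\in\mathcal C$, be a $C^0$-continuous family of smooth metrics with Popp measure $\mu$. If the Hausdorff distance in $L^2$ between $\Bb(g_c)$ and $\hat\Bb_c$ is at most $\varepsilon_0$ for all $c$, then for some $c$ we have $\lambda_k(g_c)=a_k$, $k=1,\ldots,N$.
\end{lemma}
\begin{proof}
Let $L_c$ be the symmetric operator on step functions associated with $q_c$, and let $\mathcal S$ be the space of step functions with zero mean. Allowing arbitrary real weights, we see that $c\mapsto L_c|_{\mathcal S}$ is a linear isomorphism onto the space of symmetric operators on $\mathcal S$.

Set $R_c=(1+\Delta_{g_c})^{-1}$, and let $\hat R_c$ be $(1+L_c)^{-1}$ on step functions and zero on their orthogonal complement. The support functions of $\Bb(g_c)$ and $\hat\Bb_c$ are $\langle R_cf,f\rangle^{1/2}$ and $\langle\hat R_cf,f\rangle^{1/2}$. Hence $R_c$ is norm-continuous in $c$, and $\lVert R_c-\hat R_c\rVert\leqslant2\varepsilon_0$. The spectrum of $\hat R_c$ on $\mathcal S$ lies in an interval $[2\alpha,1-2\alpha]$, where $\alpha>0$ does not depend on $b$ and $c$. The rest of its spectrum is $\{0,1\}$, and the eigenvalue $1$ is simple.

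Let $P_c$ be the spectral projection of $R_c$ for the interval $(\alpha,1-\alpha)$. For small $\varepsilon_0$ it is continuous in $c$, it is $O(\varepsilon_0)$-close to the orthogonal projection $P$ onto $\mathcal S$, and its range is spanned by eigenfunctions for $\lambda_1(g_c),\ldots,\lambda_N(g_c)$. The map $T_c=P_c(PP_c|_{\mathcal S})^{-1/2}$ is an isometry of $\mathcal S$ onto this range. Therefore
$$
(T_c^*R_cT_c)^{-1}-1=L_{f(c)}|_{\mathcal S}
$$
for a continuous map $f$ with $\abs{f(c)-c}=O(\varepsilon_0)$, and this operator has eigenvalues $\lambda_1(g_c),\ldots,\lambda_N(g_c)$. All estimates are uniform in $b$. For small $\varepsilon_0$ the map $c\mapsto c^*+c-f(c)$ sends $\mathcal C$ to itself. By Brouwer's theorem, $f(c)=c^*$ for some $c$.
\end{proof}

We construct the family $g_c$ by placing thin resistive walls between the sets $D_i$ and short-circuiting the rest of $M$. In the remainder of this section $C$ denotes constants independent of $b$, $w$, and $c$. The constants implicit in $O(\cdot)$ may depend on $b$, but not on $w$ and $c$.

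\subsection{The walls}
The set $\Gamma=\bigcup\partial D_i$ is a finite union of rectangular faces, each of which separates two of the sets $D_i$. On a face $\{x_a=\mathrm{const}\}$ define a measure $\mu_a$ by $d\mu=d\mu_adx_a$, and let $\mu_\Gamma$ be the measure on $\Gamma$ that equals $\abs{\nabla x_a}^2\mu_a$ on each such face. Choose smooth positive functions $\psi_c$ on $M$, depending continuously on $c\in\mathcal C$, such that
$$
\int_{D_i\cap D_j}\psi_c\,d\mu_\Gamma=c_{ij}\qquad\text{for all }i<j.
$$
One can take a small constant plus a linear combination of bump functions, one for each pair $i<j$.

For small $w>0$ let $K$ be the closed $(w/2)$-neighbourhood of $\Gamma$ in the maximum norm of the chart. The components of $\Omega=M\setminus K$ are the sets $D_i\setminus K$. For $u\in W_\Omega$ we denote by $v(u)\in\mathbb R^{N+1}$ the vector of its values on them.

\begin{lemma}
\label{lower}
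Let $u\in W_\Omega$, $v=v(u)$, and $e=w\int_K\psi_c\abs{\nabla u}^2d\mu$. Then
$$
q_c(v)\leqslant(1+O(w))\,e\qquad\text{and}\qquad\norm{u-\hat v}^2_{L^2}\leqslant O(w)(e+\abs v^2).
$$
\end{lemma}
\begin{proof}
Consider a face $\{x_a=\mathrm{const}\}$ between $D_i$ and $D_j$, and the horizontal field $Z_a=\nabla x_a/\abs{\nabla x_a}^2$. Remove from the face an $O(w)$-neighbourhood of its boundary. The trajectories of $Z_a$ through the remaining points cross $K$ in time $w$, and these segments are disjoint for different faces. On almost every segment
$$
(v_i-v_j)^2\leqslant w\int(Z_au)^2dt\leqslant w\int\abs{\nabla x_a}^{-2}\abs{\nabla u}^2dt .
$$
The functions $\psi_c$ and $\abs{\nabla x_a}$ and the Jacobian of the flow vary along a segment by a factor $1+O(w)$. Integrating against $\psi_c\,d\mu_\Gamma$, we get the first inequality.

For small $w$, a trajectory of $\partial_1+\ldots+\partial_n$ spends time at most $nw$ in $K$ during any time interval of length $2nw$. Outside $K$ we have $\abs u\leqslant\abs v$. Integration along these trajectories gives
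$$
\int_Ku^2d\mu\leqslant O(w)\abs v^2+O(w^2)\int_K\abs{\nabla u}^2d\mu ,
$$
and the second inequality follows.
\end{proof}

\begin{lemma}
\label{upper}
For all sufficiently small $w$ there is a continuous family of horizontal fields $X_c$, $c\in\mathcal C$, supported in $K$, such that $s(X_c)\geqslant w\psi_c$ and the following holds. For every $v\in\mathbb R^{N+1}$ there exists $u\in W_\Omega$ with
$$
\norm{u-\hat v}^2_{L^2}\leqslant O(w)\abs v^2,\qquad E_{g[X_c]}(u)\leqslant q_c(v)+\big(Cb^{n-2}+O(w)\big)\abs v^2.
$$
\end{lemma}
\begin{proof}
For $i\geqslant1$ let $d_i$ be the signed distance to $\partial D_i$ in the maximum norm, positive inside $D_i$. Let $h_i$ be the function $1/2+d_i/w$ truncated to $[0,1]$ and extended by zero outside the chart. Set
$$
u=v_0+\sum_{i\geqslant1}(v_i-v_0)h_i .
$$
Then $u=\hat v$ on $\Omega$, and $\abs u+w\abs{\nabla u}\leqslant C\abs v$. This gives the first inequality. Apart from a set of measure $O(w^2)$, the function $u$ interpolates linearly across the faces, and hence
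\begin{equation}
\label{ramp}
w\int_K\psi_c\abs{\nabla u}^2d\mu\leqslant q_c(v)+O(w)\abs v^2 .
\end{equation}

Let $K'$ be the part of $K$ within distance $w$ of the rims, so that $\mu(K')\leqslant Cb^{n-2}w^2$. Near a point of $K\setminus K'$ either at most one $h_i$ is non-constant, or two of them are and their sum is $1$. Therefore, up to a null set, $K\setminus K'$ is a finite disjoint union of open convex polyhedra, on each of which all the $h_i$ depend on a single coordinate $x_a$.

On such a polyhedron choose a nowhere vanishing horizontal field $Y$ with $Yx_a=0$, which is possible since $r\geqslant2$. We may assume that $w\psi_c<1$. By Lemma~\ref{metrics}(i) there is a unique smooth function $t_c>0$ with $s(t_cY)=w\psi_c$, and it depends continuously on $c$. Put $X_c=\chi t_cY$, where $0\leqslant\chi\leqslant1$ is compactly supported in the polyhedron and independent of $c$. We choose these cut-off functions equal to $1$ on $K\setminus K'$ except for a set of measure at most $w^3$.

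Then $s(X_c)\geqslant w\psi_c$ everywhere, and $X_cu=0$. On $K'$ and on the exceptional set we use the bound $s\leqslant1$. They contribute at most $C(b^{n-2}+w)\abs v^2$ to the energy. The contribution of the rest of $K$ is bounded by~\eqref{ramp}.
\end{proof}

\subsection{End of the proof}
Fix $b$ and $w$, and let $Y_m$ be the fields given by Prop.~\ref{conductor} for $\Omega=M\setminus K$. The metrics $g_{c,m}=g[X_c+Y_m]$ have Popp measure $\mu$ and depend continuously on $c$. We compare $\Bb(g_{c,m})$ with $\hat\Bb_c$. Note that $\abs v\leqslant C$ on $\hat\Bb_c$.

The energy of a function in $W_\Omega$ is not affected by $Y_m$. Hence, by Lemma~\ref{upper}, every point of $\hat\Bb_c$ lies within distance $Cb^{n-2}+O(\sqrt w)$ of $\Bb(g_{c,m})$, for all $m$.

Conversely, let $u_m\in\Bb(g_{c_m,m})$, where $m\to\infty$ along any subsequence and $c_m\to c$. Since $s(X_{c_m})\geqslant w\psi_{c_m}$, the energies $E_{g[Y_m]}(u_m)$ are bounded. By Prop.~\ref{conductor}, a further subsequence converges in $L^2$ to some $u\in W_\Omega$. The gradients converge weakly on the interior of $K$, and $\partial K$ is a null set. Thus,
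$$
w\int_K\psi_c\abs{\nabla u}^2d\mu+\norm u^2_{L^2}\leqslant1 .
$$
By Lemma~\ref{lower}, the function $u$ lies within distance $O(\sqrt w)$ of $\hat\Bb_c$. Since $\mathcal C$ is compact and $\hat\Bb_c$ depends continuously on $c$, we conclude that for large $m$ and all $c\in\mathcal C$ the set $\Bb(g_{c,m})$ is contained in an $O(\sqrt w)$-neighbourhood of $\hat\Bb_c$.

Now choose first $b$, then $w$, and then $m$ so that the Hausdorff distance is at most $\varepsilon_0$ for all $c\in\mathcal C$. The theorem follows from Lemma~\ref{stable}.\qed

\section{Proof of Lemma~\ref{slab}}
\label{technical}

Throughout this section $w$ is fixed, and $H'=H\cap\ker d\tau$, so that $H=\mathbb RZ\oplus H'$ on the collar $B$. For a section $Y$ of $H'$ we denote by $Y_\tau$ the vector field on $U$ obtained by restricting $Y$ to $U\times\{\tau\}$. We think of $\tau$ as time.

\subsection{Cells and test functionals}
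Let $\Ff$ be the closure in $L^2(U)$ of the set of traces $u^0$ of smooth functions with
$$
\int_{U'\times(-1,0)}\big(\abs{\nabla u}^2+u^2\big)d\mu\leqslant1 .
$$
By~\eqref{holder}, such a trace is $C\sqrt t$-close to the mean of $u^\tau$ over $\tau\in[-2t,-t]$. For fixed $t$ these means form a precompact set by~(W2). Hence $\Ff$ {\em is compact}. It does not depend on $w$, and it contains the trace of every function that satisfies~\eqref{unit}, whatever field $X$ we choose.

\begin{defn}
A {\em cell at time} $\tau_0\in(0,w)$ consists of a coordinate cube
$$
O=\{(y,z)\}=(-3,3)\times(-3,3)^{n-2}\Subset U
$$
and sections $Y$, $Y'$ of $H'$, all defined near $\bar O\times\{\tau_0\}$, such that
\begin{itemize}
\item[(a)] $Y=\partial_y+(\tau-\tau_0)V\cdot\partial_z$ for a smooth $\mathbb R^{n-2}$-valued function $V$;
\item[(b)] either $Y'z_1\ne0$ on $\bar O\times\{\tau_0\}$, or $Y'=Y$ and $V_1\ne0$ on $\bar O\times\{\tau_0\}$.
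\end{itemize}
A {\em test functional} of the cell is a functional on $L^2(U)$ of the form
$$
\Lambda(F)=\int F\,\partial_y\zeta\,dydz,\qquad\zeta\in C_c^\infty\big((-1,1)^{n-1}\big).
$$
\end{defn}

In both cases in~(b) we have $Y'_\tau z_1\ne0$ on $\bar O$ for all $\tau\ne\tau_0$ close to $\tau_0$.

Let $Y$ be any section of $H'$ that does not vanish at a point $(x,\tau_0)$. Rectifying $Y_{\tau_0}$ near $x$ and dividing $Y$ by the function $Yy$, we achieve~(a). If $r\geqslant3$, then $H'$ contains a direction independent of $\partial_y$. If $r=2$, then $[Z,Y]=V\cdot\partial_z$ at time $\tau_0$ is not horizontal, and so $V\ne0$. Thus, after shrinking the cube and changing $z$ linearly, we achieve~(b), and obtain a cell centred at $x$.

Suppose that $F\in L^2(U)$ is annihilated by all test functionals of all cells. Viewed as a function on $U\times(0,w)$ that does not depend on $\tau$, it is then annihilated by $Z$ and by all sections of $H'$. By~(W3) it is constant. Since $\Ff$ is compact, there exist $\alpha>0$ and finitely many test functionals $\Lambda_1,\ldots,\Lambda_p$ such that
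\begin{equation}
\label{finite}
F\in\Ff,\quad\max_k\abs{\Lambda_k(F)}\leqslant2\alpha\qquad\Longrightarrow\qquad\inf_c\norm{F-c}_{L^2(U)}\leqslant\sqrt w .
\end{equation}

Rectifying coordinates depend smoothly on parameters, and condition~(b) is open. Hence each of the corresponding $p$ cells belongs to a smooth family of cells parametrised by a small compact interval of times. Keeping $\zeta$ fixed and shortening the interval, we may assume that the test functionals of the $k$th family differ from $\Lambda_k$ by at most $\alpha$ on $\Ff$. Let $U_0\subset U$ be a compact set that contains the cubes of all these cells.

Let $m$ be a large integer. Choose $m$ cells from each family, all at different times, and number them so that their times are $\tau_1<\ldots<\tau_{mp}$. Next choose numbers $0<\eta_1<\ldots<\eta_{mp}<1/10$ such that
\begin{equation}
\label{eta}
\sum_i\eta_i^{1/2}\leqslant m^{-1/2},\qquad\sum_{j<i}\eta_j^{1/2}\leqslant m^{-1/2}\eta_i^{1/2}\quad\text{for each }i.
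\end{equation}
Then choose $\rho>0$ so small that the intervals $J_i=[\tau_i-2\rho,\tau_i+2\rho]$ are disjoint and contained in $(0,w)$, the data of the $i$th cell are defined over $J_i$, the inequality $Y'_\tau z_1\ne0$ holds there for $\tau\ne\tau_i$, and
\begin{equation}
\label{rho}
\rho\sum_i\eta_i^{-1}\leqslant m^{-1}.
\end{equation}

The construction involves three more parameters $\varepsilon$, $\delta$, and $T$. We write $o(1)$ for a quantity that can be made arbitrarily small, uniformly in $u$, by taking first $\varepsilon$ small, then $\delta$ small, and then $T$ large. Constants denoted by $C_0$ depend only on $g$, $U$, and $B$. Constants denoted by $C_1$ may also depend on $w$ and on the $p$ families with their functions $\zeta$, but not on $m$, $\eta_i$, $\rho$, $\varepsilon$, $\delta$, $T$.

\subsection{The line field}
We construct a section $A$ of $H'$ with compact support in $U_0\times\bigcup J_i$. The trajectories of $Z+A$ will be our wires. They have the form $\tau\mapsto(\varphi_\tau(x),\tau)$, where $\varphi_\tau$ is the flow on $U$ of the time-dependent field $A_\tau$, with $\varphi_0=\mathrm{id}$. Jacobians are taken with respect to $\sigma$. During the interval $J_i$ the field is supported in the $i$th cube $O$, and performs three moves.

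\smallskip
{\em Spreading.} Choose a smooth $1$-periodic function $\kappa$ such that $0<1+\kappa'\leqslant(8\eta_i)^{-1}$ and
$$
s+\kappa(s)=s/(8\eta_i)\qquad\text{for }\abs s\leqslant3\eta_i .
$$
Let $\chi_0\in C_c^\infty(O)$ take values in $[0,1]$ and equal $1$ on $[-5/2,5/2]^{n-1}$. Denote by $Y^\pm$ the restriction of $Y'/(Y'z_1)$ to the time $\tau_i\pm\rho$. For $0\leqslant\theta\leqslant1$ let $\Phi^\pm_\theta$ move each point $x\in O$ along the flow of $Y^\pm$ for the time $\theta\varepsilon\chi_0(x)\kappa(z_1(x)/\varepsilon)$. Then
$$
d\Phi^\pm_\theta=\mathrm{Id}+\theta\chi_0\kappa'(z_1/\varepsilon)\,Y^\pm\otimes dz_1+O(\varepsilon),\qquad dz_1(Y^\pm)=1 .
$$
For small $\varepsilon$ these maps are increasing along each trajectory of $Y^\pm$, and have Jacobian $1+\theta\chi_0\kappa'(z_1/\varepsilon)+O(\varepsilon)$. Hence they form a compactly supported isotopy of $O$, generated by multiples of $Y^\pm$. Set $\Phi^\pm=\Phi_1^\pm$.

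Both maps $\Phi^\pm$ change $z_1$ by the same formula. Therefore the point $x'=(\Phi^+)^{-1}\Phi^-(x)$ satisfies $x'-x=O(\varepsilon)$ and $z_1(x')-z_1(x)=O(\varepsilon^2)$. It follows that
\begin{equation}
\label{undo}
(\Phi^+)^{-1}\circ\Phi^-\text{ is uniformly $O(\varepsilon)$-close to the identity, with Jacobian }1+O(\varepsilon).
\end{equation}

Reparametrise the isotopy $\Phi^-_\theta$ so that it is stationary near $\theta=0$ and $\theta=1$, and let $a_\theta Y^-$ be its generator. For $\tau=\tau_i-\rho+\delta\theta$, $0\leqslant\theta\leqslant1$, set
$$
A=\delta^{-1}a_\theta\,Y'/(Y'z_1).
$$
As $\delta\to0$, the flow of this field converges in $C^1$ to the isotopy.

\smallskip
{\em The waist.} Put $t=\tau-\tau_i$. Fix a smooth non-decreasing function $k$ with $k(y)=0$ for $\abs y\leqslant2$ and $k(y)=y$ for $\abs y\geqslant5/2$. Fix also cut-off functions $\chi_1$ and $\chi_2$ with values in $[0,1]$, compactly supported in $(-3,3)$ and $(-3,3)^{n-2}$, and equal to $1$ on $[-2,2]$ and $[-2,2]^{n-2}$ respectively. Define
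$$
\Psi(y,z,t)=(h,z,t),\qquad h=y+(1-\delta)\chi_1(t/\delta)\chi_2(z)\big(k(y)-y\big).
$$
Since $\delta\leqslant h_y\leqslant C_1$, the map $\Psi$ is a diffeomorphism, and it is the identity outside a compact subset of $O\times\{\abs t<3\delta\}$. We write $\Psi_\tau$ for its restriction to the time $\tau$. On $[-2,2]^{n-1}\times\{\abs t\leqslant2\delta\}$ we have $h=\delta y$.

By~(a), the push-forward under $\Psi$ of a field $\partial_t+e\cdot\partial_z$ equals $Z+aY$ precisely when $a=h_t+e\cdot h_z$ and $e=atV$, where $a$ and $V$ are evaluated at the image point. The solution is
$$
a=\frac{h_t}{1-t\,h_z\cdot V},\qquad e=\frac{t\,h_t}{1-t\,h_z\cdot V}\,V .
$$
For $\abs t\leqslant3\delta$ we set $A=aY$. Note that $A=0$ for $\abs t\leqslant2\delta$. The functions $th_t$, $h_z$, and $V\circ\Psi$ are bounded together with their first derivatives in $(y,z)$, uniformly in $\delta$. Hence so is $e$. Consequently, the flow of $A$ from the time $\tau_i-3\delta$ to a time $\tau\leqslant\tau_i+3\delta$ is a map $O(\delta)$-close to the identity in $C^1$, followed by $\Psi_\tau$.

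\smallskip
{\em Gathering.} During $[\tau_i+\rho,\tau_i+\rho+\delta]$ we realise the isotopy $\Phi^+_{1-\theta}\circ(\Phi^+)^{-1}$ in the same way as in the first move.

\smallskip
At all other times $A=0$. In the $i$th cube consider the unions of strips
\begin{align*}
\Sigma_i&=\{(y,z)\in[-1,1]^{n-1}:\dist(z_1/\varepsilon,\mathbb Z)\leqslant1/8\},\\
\Sigma_i'&=\{(y,z)\in(-2,2)^{n-1}:\dist(z_1/\varepsilon,\mathbb Z)<1/4\}.
\end{align*}
The preimage of a neighbourhood of $\bar\Sigma'_i$ under $\Phi^-$ lies in the region where $\chi_0=1$ and $1+\kappa'=(8\eta_i)^{-1}$. Together with~\eqref{undo}, this shows that the flow has the following properties.
\begin{itemize}
\item[(F1)] For $\tau\notin\bigcup J_i$ the map $\varphi_\tau$ is uniformly $o(1)$-close to the identity, and its Jacobian is $1+o(1)$.
\item[(F2)] For $\tau\in J_i$ the Jacobian of $\varphi_\tau$ is at most $C_1/\eta_i$.
\item[(F3)] For $\abs{\tau-\tau_i}\leqslant2\delta$ we have $\varphi_\tau=\Psi_\tau\circ\Theta_\tau$, where $\Theta_\tau$ is uniformly $o(1)$-close to the identity, and its Jacobian on $\Theta_\tau^{-1}(\Sigma_i')$ equals $(1+o(1))/(8\eta_i)$.
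\end{itemize}
Every element of the compact set $\Ff$ can be approximated, to any given accuracy, by one of finitely many uniformly continuous functions. Therefore (F1) and (F3) imply that, uniformly in $F\in\Ff$ and $\abs{\tau-\tau_i}\leqslant2\delta$,
\begin{equation}
\label{compose}
\lVert F\circ\varphi_w^{-1}-F\rVert_{L^2(U)}=o(1),\qquad\lVert F\circ\Theta_\tau^{-1}-F\rVert_{L^2(\Sigma_i)}=o(1).
\end{equation}

\subsection{The metric and estimates along the wires}
With $\Psi$ the map of the $i$th cell, define
$$
G_i=\Psi\big(\Sigma_i\times\{\abs{\tau-\tau_i}\leqslant\delta\}\big),\qquad G_i'=\Psi\big(\Sigma_i'\times\{\abs{\tau-\tau_i}<2\delta\}\big).
$$
Choose $\beta\in C_c^\infty(U\times(0,w))$ that vanishes on every $G_i$ and equals $1$ on the set $(U_0\times[\delta,w-\delta])\setminus\bigcup G_i'$. The required field is
$$
X=T\beta\cdot(Z+A).
$$
Let $u$ satisfy~\eqref{unit}, and set
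$$
F=u^0\in\Ff,\qquad f^\tau=u^\tau\circ\varphi_\tau,\qquad E_i=\int_{G_i'}\abs{du}^2_{g[X]}d\mu .
$$
Then $\sum E_i\leqslant1$ and $\partial_\tau f^\tau=((Z+A)u)^\tau\circ\varphi_\tau$. To estimate $\norm{f^\tau-F}_{L^2(U)}$ we split each trajectory into parts, and apply the Cauchy--Schwarz inequality on each part.
\begin{itemize}
\item[-] Where $\beta=1$, we have $((Z+A)u)^2\leqslant T^{-2}\abs{du}^2_{g[X]}$. Since $T$ is chosen last, this part contributes $o(1)$.
\item[-] Everywhere else $A=0$, and $(Zu)^2\leqslant C_0\abs{du}^2_{g[X]}$ by Lemma~\ref{metrics}(ii). By~(F1), the times within $\delta$ of $0$ or $w$ contribute $O(\sqrt\delta)$.
\item[-] A trajectory spends time at most $4\delta$ in $G_i'$. By~(F3), the Jacobian of $\varphi_\tau$ there is at least $\delta/(C_1\eta_i)$. Hence $G_i'$ contributes at most $C_1(\eta_iE_i)^{1/2}$.
\item[-] Over $U\setminus U_0$ the flow is the identity, and the contribution is at most $C_0\sqrt w$.
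\end{itemize}
Using~\eqref{eta}, we obtain
\begin{align}
\label{all}
\norm{f^\tau-F}_{L^2(U)}&\leqslant C_0\sqrt w+C_1m^{-1/2}+o(1)&&\text{for }0\leqslant\tau\leqslant w,\\
\label{early}
\norm{f^\tau-F}_{L^2(U_0)}&\leqslant C_1\eta_i^{1/2}\big(E_i^{1/2}+m^{-1/2}\big)+o(1)&&\text{for }0\leqslant\tau\leqslant\tau_i+2\delta .
\end{align}

We take $m$ so large that $C_1m^{-1/2}\leqslant w$. Since $u^w=f^w\circ\varphi_w^{-1}$, statement~(ii) of the lemma follows from~\eqref{all}, (F1), and~\eqref{compose}. Inequality~\eqref{all} also gives $\norm{f^\tau}_{L^2(U)}\leqslant C_0$. Hence, by~(F1), (F2), and~\eqref{rho},
$$
\int_{U\times(0,w)}u^2d\mu\leqslant C_0w+C_1\rho\sum_i\eta_i^{-1}\leqslant C_0w+C_1m^{-1},
$$
which proves statement~(iii).

\subsection{The estimate across a waist}
It remains to prove statement~(i). Fix $k\leqslant p$. Among the $m$ cells chosen from the $k$th family there is one, say the $i$th, with $E_i\leqslant1/m$. Let $\Lambda$ be its test functional. By~\eqref{finite} it suffices to show that $\abs{\Lambda(F)}\leqslant\alpha$.

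Consider the function $v=u\circ\Psi$ on the set $R=\Sigma_i\times\{\abs t\leqslant\delta\}$. There $\Psi(y,z,t)=(\delta y,z,t)$, so $\Psi$ has Jacobian $\delta$ in coordinates, and it takes the field
$$
\tilde Y=\partial_y+\delta t\,(V\circ\Psi)\cdot\partial_z
$$
to $\delta Y$. On $G_i=\Psi(R)$ the metric $g[X]$ equals $g$. Therefore
\begin{equation}
\label{waist}
\frac1{2\delta}\int_R(\tilde Yv)^2dydzdt\leqslant C_1\int_{G_i}(Yu)^2d\mu\leqslant C_1m^{-1}.
\end{equation}
By~(F3) we have $v^\tau=f^\tau\circ\Theta_\tau^{-1}$ for $\abs t\leqslant\delta$. The Jacobian of $\Theta_\tau$ cancels the factor $\eta_i^{1/2}$ in~\eqref{early}, and with the help of~\eqref{compose} we get
\begin{equation}
\label{close}
\norm{v^\tau-F}_{L^2(\Sigma_i)}\leqslant C_1\eta_i^{-1/2}\norm{f^\tau-F}_{L^2(U_0)}+o(1)\leqslant C_1m^{-1/2}+o(1).
\end{equation}

Fix a smooth $1$-periodic function $\omega$ with mean value $1$, supported within distance $1/10$ of the integers. The function $\zeta\cdot\omega(z_1/\varepsilon)$ is compactly supported in the interior of $\Sigma_i$. Multiply it by $\tilde Yv$, and integrate by parts in $(y,z)$. The terms coming from the $z$-derivatives in $\tilde Y$ are $O(\delta^2/\varepsilon)=o(1)$. Hence~\eqref{waist} gives
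$$
\abs{\frac1{2\delta}\int_Rv\,\omega(z_1/\varepsilon)\,\partial_y\zeta\,dydzdt}\leqslant C_1m^{-1/2}+o(1).
$$
By~\eqref{close}, the same bound holds with $F$ in place of $v$. As $\varepsilon\to0$, the functions $\omega(z_1/\varepsilon)\partial_y\zeta$ converge weakly in $L^2$ to $\partial_y\zeta$, and so the corresponding functionals converge uniformly on the compact set $\Ff$. We conclude that
$$
\abs{\Lambda(F)}\leqslant C_1m^{-1/2}+o(1).
$$
Neither $C_1$ nor $\alpha$ depends on $m$, and all the estimates are uniform in $u$ and in the finitely many cells. Choosing the parameters in the order $m$, $(\eta_i)$, $\rho$, $\varepsilon$, $\delta$, $T$, we make the right-hand side smaller than $\alpha$. This completes the proof.\qed

\appendix
\section{Proof of Lemma~\ref{graph}}
\label{append}
Put $b_j=a_{N+1-j}$, so that $b_1\geqslant\ldots\geqslant b_N>0$, and $M_j=m_0+\ldots+m_j$. Define positive numbers
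$$
\kappa_N=b_N/M_N,\qquad\kappa_j=\kappa_{j+1}+(b_j-b_{j+1})/M_j\quad\text{for }1\leqslant j<N,
$$
and set $c^*_{ij}=m_im_j\kappa_j$ for $i<j$. These weights are positive and depend continuously on the masses. The operator associated with $q_{c^*}$ is
$$
(Lv)_i=\sum_{l\ne i}m_l\,\kappa_{\max(i,l)}(v_i-v_l).
$$
For $1\leqslant j\leqslant N$ let $v^{(j)}$ be the vector whose $i$th entry is $m_j$ for $i<j$, is $-M_{j-1}$ for $i=j$, and is zero for $i>j$. These vectors are linearly independent and orthogonal to the constants. Substitution shows that $Lv^{(j)}=\beta_jv^{(j)}$, where
$$
\beta_j=\kappa_jM_j+\sum_{l>j}\kappa_lm_l .
$$
We have $\beta_N=b_N$ and $\beta_j-\beta_{j+1}=(\kappa_j-\kappa_{j+1})M_j=b_j-b_{j+1}$. Hence $\beta_j=b_j$ for all $j$.\qed

\end{document}
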